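# Shooting stars, plane spanning trees of $K_{m,n}$, and disjoint grounded paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, García, Parada, Vogtenhuber, and Weinberger proved that every good drawing of $K_{m,n}$ contains a plane spanning tree, and asked whether one can be found in polynomial time. We answer this question by finding, in time $O(m^3n^3\log^2(mn))$, a plane spanning tree that contains all the edges at any prescribed vertex. Within the same number of arithmetic operations, we can count these trees and find a lightest one. The main tool is an algorithm for packing paths that start on the outer face of a plane graph.

AMS Subject Classification: Primary 05C10; Secondary 05C85, 68R10

## 1 Introduction

Rafla [8] conjectured in 1988 that every good drawing of the complete graph has a Hamiltonian cycle with no crossings. This prompted a broad search for crossing-free subgraphs of drawings. For $K_n$, a crossing-free spanning tree is easy to find: take all the edges at one vertex. For the complete bipartite graph $K_{m,n}$, even the existence of such a tree was established only in 2022.

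All our drawings are in the sphere. Edges are simple arcs that contain no vertices other than their ends, and any two edges have finitely many common points. A *crossing* is a common point of two edges that is not a vertex. A drawing is *good* (or *simple*) if any two edges have at most one common point, which is either a common end or a transversal crossing. A subgraph is *plane* if no two of its edges cross.

**Definition 1.1.** Let $D$ be a drawing of $K_{m,n}$ and let $r$ be a vertex.

1. The *star* of $r$ is the subgraph formed by the edges incident with $r$.
2. A *shooting star rooted at $r$* is a plane spanning tree that contains the star of $r$.

**Theorem 1.2** (Aichholzer, García, Parada, Vogtenhuber, and Weinberger [1, Theorem 1]). *For every good drawing of $K_{m,n}$ and every vertex $r$, there is a shooting star rooted at $r$.*

The proof in [1] repeatedly repairs a tree by solving smaller instances, and its authors point out that this may take exponential time. Their Open Problem 1 asks whether any plane spanning tree of a good drawing of $K_{m,n}$ can be found in polynomial time. They record such algorithms in two cases: when all edges are $x$-monotone, and when one colour class lies on the outer boundary. For drawings of arbitrary graphs, deciding whether there is a plane spanning tree is NP-complete [4, 6].

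We assume that a drawing is given by its *planarization*, the plane graph obtained by making each crossing a vertex, together with the path that represents each edge. For a good drawing of $K_{m,n}$, this has size $O(m^2n^2)$. Our main result solves the problem of [1], with a prescribed root.

**Theorem 1.3.** *Given a good drawing of $K_{m,n}$ with $m,n\ge2$ and a vertex $r$, a shooting star rooted at $r$ can be found in time $O(m^3n^3\log^2(mn))$.*

The proof has two steps. The first is to cut the sphere open along the star of $r$. The usable edges become arcs in a disc, each with one end on the boundary, and the shooting stars become the largest sets of pairwise disjoint arcs.

The second step is to find such a set. The closest earlier work is by Keil, Mitchell, Pradhan, and Vatshelle [5], who do this in time $O(L^3)$ for polygonal arcs having $L$ segments in total. After a straight-line redrawing, their algorithm and our first step already give a polynomial bound, namely $O(m^6n^6)$. We give a different algorithm, which works directly in the planarization and also counts the solutions. It is cubic in the number of arcs, up to logarithmic factors, but nearly linear in the number of crossings.

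Two of its ideas have been used elsewhere. Decomposing an unknown packing in a planar graph by means of its Voronoi diagram is the method of Marx and Pilipczuk [7]. Rapid searches for the face at which three Voronoi cells meet appear in the work on planar distances [2, 3]. We prove the versions that we need, so Theorem 1.2 is the only cited result on which our proofs depend.

The packing algorithm is presented in Section 2, and Theorem 1.3 is deduced in Section 3. In Section 4 we treat weights, counting, and drawings that are not good.

## 2 Packing grounded paths

This section is about paths in a plane graph and makes no reference to $K_{m,n}$. Plane graphs may have parallel edges, but no loops.

**Definition 2.1.** Let $k\ge1$. A *grounded family* consists of a connected plane graph $H$ and paths $P_0,\dots,P_{k+1}$ in $H$ such that:

1. the outer face of $H$ is bounded by a cycle $(v_0,v_1,\dots,v_{k+1},v_0)$, and every other face is bounded by a 3-cycle;
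2. each $P_i$ starts at $v_i$ and has no other vertex on the outer cycle; and
3. $P_0$ and $P_{k+1}$ have no edges.

Its *size* is $N=|E(H)|+\sum_i|V(P_i)|$. A *packing* is a set $S\subseteq\{0,\dots,k+1\}$ such that the paths $P_i$, $i\in S$, are pairwise vertex-disjoint. It is *full* if it contains $0$ and $k+1$.

**Theorem 2.2.** *Given a grounded family of size $N$ and weights $w_0,\dots,w_{k+1}$, a full packing of maximum weight, and the number of such packings, can be computed with $O(kN\log N+k^3\log^2N)$ operations.*

Here an arithmetic operation or comparison counts as one operation.

A set of vertices is *connected* if it induces a connected subgraph. We will use the following standard consequence of the Jordan Curve Theorem.

**Interlacing Fact.** *If $a<b<c<d$, then every connected set containing $v_a$ and $v_c$ meets every connected set containing $v_b$ and $v_d$.*

Give length $1$ to the outer edges $v_jv_{j+1}$, for $0\le j\le k$. Give length $k+2$ to all other edges, including the remaining outer edge $e_\infty=v_0v_{k+1}$. Let $d_i(u)$ be the distance from the vertex $u$ to $P_i$. Fix a spanning tree $T_i$, rooted at $v_i$, that contains $P_i$ and a shortest path from every vertex to $P_i$.

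The choice of lengths ensures that $d_i(v_j)=|i-j|$, and that this distance is attained only along the outer cycle. In particular, $T_i$ contains every outer edge except $e_\infty$.

Let $S$ be a non-empty packing. The *owner* of $u$ in $S$ is the $i\in S$ for which $(d_i(u),i)$ is lexicographically least. The *cell* $V_S(i)$ is the set of vertices owned by $i$.

**Lemma 2.3.** *Let $S$ be a packing and let $i\in S$.*

1. *The cell $V_S(i)$ contains $P_i$ and contains the path in $T_i$ from $v_i$ to each of its vertices. In particular, it is connected.*
2. *The owners of $v_0,v_1,\dots,v_{k+1}$ form a non-decreasing sequence that contains every element of $S$.*
3. *If $i\in S'\subseteq S$, then $V_S(i)\subseteq V_{S'}(i)$.*

**Proof.** Since $S$ is a packing, $i$ is its only element at distance $0$ from any given vertex of $P_i$. Thus $i$ owns $P_i$.

Now let $u\in V_S(i)$ be off $P_i$, let $u'$ be its parent in $T_i$, and let $\ell$ be the length of the tree edge $uu'$. Then $d_i(u)=d_i(u')+\ell$, while $d_j(u)\le d_j(u')+\ell$ for every $j$. Any $j$ preferred to $i$ at $u'$ would therefore be preferred to $i$ at $u$. Hence $u'\in V_S(i)$, and (1) follows.

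Item (2) follows from $d_i(v_j)=|i-j|$, and (3) is immediate. ∎

For $a<c$, an *$(a,c)$-packing* is a packing with least element $a$ and greatest element $c$.

Suppose $\{a,c\}$ is a packing. Its two cells are connected and partition $V(H)$. The edges between them therefore form a minimal edge cut, which is a cycle in the dual of $H$. By Lemma 2.3(2), exactly two of these edges are outer edges, and one of them is $e_\infty$. We list the edges of the cut in their order along the dual cycle,
$$\beta(a,c)=(e_0,e_1,\dots,e_t),$$
so that $e_0$ is the other outer edge and $e_t=e_\infty$. For $1\le s\le t$, the edges $e_{s-1}$ and $e_s$ are two sides of an inner face $\tau_s$, and the faces $\tau_1,\dots,\tau_t$ are distinct.

An $(a,c)$-packing $S$ *respects* an edge of $\beta(a,c)$ if one end of that edge is in $V_S(a)$ and the other is in $V_S(c)$. By Lemma 2.3(3), this holds exactly when neither end is owned by an element of $S\setminus\{a,c\}$. Consequently,

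> $(*)$ $S$ respects an edge if and only if $\{a,b,c\}$ respects it for every $b\in S\setminus\{a,c\}$.

Lemma 2.3(2) shows that $S$ always respects $e_\infty$, and that $S$ does not respect $e_0$ if $|S|\ge3$.

**Lemma 2.4** (Centres). *Let $a<b<c$ and let $\{a,b,c\}$ be a packing. Then exactly one inner face has a vertex in each of its three cells. This face is one of the faces $\tau_s$ along $\beta(a,c)$, and $\{a,b,c\}$ respects precisely the edges $e_s,e_{s+1},\dots,e_t$.*

**Proof.** The outer face is incident with all three cells. Suppose that two inner faces are as well. Place a new vertex in each of these three faces and join it, within its face, to a vertex of each cell. Contracting the cells yields a planar graph containing $K_{3,3}$, which is impossible. So at most one inner face is incident with all three cells.

Let $e_s,\dots,e_{s'}$ be a maximal run of respected edges. There is such a run because $e_t$ is respected, and $s\ge1$ because $e_0$ is not. The ends of $e_s$ are owned by $a$ and $c$, and some end of $e_{s-1}$ is owned by $b$. Thus $\tau_s$ is incident with all three cells. If $s'<t$, then the same is true of $\tau_{s'+1}$, a contradiction. Hence every maximal run ends at $e_t$, so there is only one. ∎

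We call this face the *centre* of $(a,b,c)$. When we write it as $xyz$, we mean that $x$, $y$, and $z$ are owned in $\{a,b,c\}$ by $a$, $b$, and $c$, respectively. Its sides $xy$ and $yz$ belong to $\beta(a,b)$ and $\beta(b,c)$, respectively. Its side $xz$ is the first edge of $\beta(a,c)$ that $\{a,b,c\}$ respects.

The next lemma is the heart of the algorithm. It allows us to combine two packings without comparing their paths.

**Lemma 2.5** (Gluing). *Let $a<b<c$ and let $\{a,b,c\}$ be a packing with centre $xyz$. Let $S_1$ be an $(a,b)$-packing that respects $xy$, and let $S_2$ be a $(b,c)$-packing that respects $yz$. Then $S_1\cup S_2$ is a packing, and in it $x$, $y$, and $z$ are owned by $a$, $b$, and $c$, respectively.*

**Proof.** Let $K_a$ consist of the vertices of $P_a$ and of the path in $T_a$ from $v_a$ to $x$. Define $K_b$ and $K_c$ in the same way, using $y$ and $z$. These three sets are connected. They are pairwise disjoint, since Lemma 2.3(1) places them in different cells of $\{a,b,c\}$. The same lemma gives
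$$K_a\subseteq V_{S_1}(a),\qquad K_b\subseteq V_{S_1}(b)\cap V_{S_2}(b),\qquad K_c\subseteq V_{S_2}(c).$$
The edges $xy$ and $yz$ show that $K_a\cup K_b$ and $K_b\cup K_c$ are connected.

For $i\in S_1\setminus\{a,b\}$, put $U_i=V_{S_1}(i)$. For $j\in S_2\setminus\{b,c\}$, put $U_j=V_{S_2}(j)$.

**Claim 1.** *Each $U_i$ and each $U_j$ is disjoint from $K_a\cup K_b\cup K_c$.*

*Proof.* The set $U_i$ is disjoint from $K_a\cup K_b$, which lies in other cells of $S_1$. If $U_i$ met $K_c$, then $U_i\cup K_c$ would be a connected set containing $v_i$ and $v_c$ and avoiding $K_a\cup K_b$. Since $a<i<b<c$, this contradicts the Interlacing Fact.

Likewise, $U_j$ is disjoint from $K_b\cup K_c$. If it met $K_a$, then $K_a\cup U_j$ and $K_b\cup K_c$ would contradict the Interlacing Fact for $a<b<j<c$. □

**Claim 2.** *Each $U_i$ is disjoint from each $U_j$.*

*Proof.* Otherwise $U_i\cup U_j$ is a connected set containing $v_i$ and $v_j$. By Claim 1 it avoids $K_a\cup K_b$, although $a<i<b<j$. □

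Since $U_i$ contains $P_i$ and $U_j$ contains $P_j$, the two claims show that $S_1\cup S_2$ is a packing.

The vertex $y$ is owned by $b$ in both $S_1$ and $S_2$, and so also in their union. By Claim 1, the owner of $z$ in $S_1$ is $a$ or $b$, and $c$ is preferred to both of these at $z$. As $c$ also owns $z$ in $S_2$, it owns $z$ in the union. The argument for $x$ is symmetric. ∎

For an edge $e$ of $\beta(a,c)$, let $\mathcal A(a,c;e)$ be the set of $(a,c)$-packings that respect $e$. For a packing $\{a,b,c\}$ with $a<b<c$ and centre $xyz$, let $\mathcal C(a,b,c)$ be the set of $(a,c)$-packings that contain $b$ and in which $x,y,z$ are owned by $a,b,c$, respectively.

**Lemma 2.6.**

1. *The map $(S_1,S_2)\mapsto S_1\cup S_2$ is a bijection from $\mathcal A(a,b;xy)\times\mathcal A(b,c;yz)$ to $\mathcal C(a,b,c)$.*
2. *The set $\mathcal A(a,c;e)$ is the disjoint union of $\{\{a,c\}\}$ and the sets $\mathcal C(a,b,c)$, taken over all $b$ with $a<b<c$ such that $\{a,b,c\}$ is a packing that respects $e$.*

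**Proof.** The map in (1) is well defined by Lemma 2.5. By Lemma 2.3(3), it has the inverse $S\mapsto(S\cap[a,b],\,S\cap[b,c])$.

For (2), let $S$ be any $(a,c)$-packing with $|S|\ge3$. It suffices to show that $S$ lies in exactly one $\mathcal C(a,b,c)$, and that, for this $b$, the packings $S$ and $\{a,b,c\}$ respect the same edges.

By $(*)$ and Lemma 2.4, the edges respected by $S$ are $e_s,\dots,e_t$, for some $s\ge1$. Since $e_{s-1}$ is not respected, the vertex of $\tau_s$ that is not on $e_s$ is owned in $S$ by some $b\notin\{a,c\}$. Lemma 2.3(3) shows that $\tau_s$ is the centre of $(a,b,c)$. Thus $S\in\mathcal C(a,b,c)$. By Lemma 2.4, $\{a,b,c\}$ also respects precisely $e_s,\dots,e_t$.

Suppose also that $S\in\mathcal C(a,b',c)$, and let $\tau_{s'}$ be the centre of $(a,b',c)$. Then $S$ respects $e_{s'}$. It respects no earlier edge, because $\{a,b',c\}$ does not. Therefore $s'=s$. Now $b$ and $b'$ own the same vertex of $\tau_s$ in $S$, so $b'=b$. ∎

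To turn this decomposition into a fast algorithm, we need to find centres without scanning the faces of $H$.

**Lemma 2.7** (Locating centres). *After preprocessing in time $O(kN\log N)$, the centre of any packing $\{a,b,c\}$ with $a<b<c$ can be found in time $O(\log^2N)$.*

**Proof.** For each $i$, compute $d_i$ and $T_i$ by Dijkstra's algorithm. The owner of a vertex in a three-element packing can then be found in constant time. For each vertex, store its ancestors in $T_i$ that are $1,2,4,\dots$ edges above it.

The edges not in $T_i$ form a spanning tree $T_i^*$ of the dual of $H$. This tree has maximum degree at most $3$, because inner faces are triangles and $e_\infty$ is the only outer edge not in $T_i$. Any such tree with at least two vertices has an edge whose deletion leaves two parts, each having at most three quarters of the vertices. Split $T_i^*$ recursively in this way and record the resulting hierarchy, which has depth $O(\log N)$. The preprocessing takes time $O(N\log N)$ for each $i$.

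To find the centre of $(a,b,c)$, we descend the hierarchy of $T_b^*$. At each step we are given an edge $uu'$ not in $T_b$. Let $C$ be the unique cycle in $T_b+uu'$. Deleting the dual of $uu'$ from $T_b^*$ separates the faces inside $C$ from those outside. Hence it is enough to decide, in time $O(\log N)$, whether the centre is inside $C$.

Call an edge *mixed* if its ends are owned in $\{a,b,c\}$ by $a$ and $b$. As in Sperner's Lemma, an inner face has an odd number of mixed sides exactly when it has a vertex in each cell, that is, when it is the centre. Summing over the faces inside $C$, we see that the centre is inside $C$ if and only if $C$ has an odd number of mixed edges.

This parity is unchanged if we replace $C$ by the closed walk that follows $T_b$ from $v_b$ to $u$, traverses $uu'$, and returns along $T_b$ to $v_b$. On each of the two tree paths from $v_b$, the vertices owned by $b$ form an initial segment, by Lemma 2.3(1). The only edge of the path that can be mixed is the one leaving this segment. A binary search through the stored ancestors finds that edge, if it exists, in time $O(\log N)$. It remains only to test at most three edges. ∎

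**Proof of Theorem 2.2.** Perform the preprocessing of Lemma 2.7. The paths $P_i$ and $P_j$ meet exactly when $d_i$ vanishes somewhere on $P_j$, so all disjoint pairs can be tabulated in time $O(kN)$.

Let $A(a,c;e)$ and $C(a,b,c)$ be the maximum weights of members of $\mathcal A(a,c;e)$ and $\mathcal C(a,b,c)$, respectively. Lemma 2.6 gives
$$C(a,b,c)=A(a,b;xy)+A(b,c;yz)-w_b,\tag{1}$$
where $xyz$ is the centre of $(a,b,c)$, and
$$A(a,c;e)=\max\Big(\{w_a+w_c\}\cup\{C(a,b,c) : b\in B(a,c),\ \{a,b,c\}\text{ respects }e\}\Big),\tag{2}$$
where $B(a,c)$ is the set of $b$ with $a<b<c$ for which $\{a,b,c\}$ is a packing.

We process the packings $\{a,c\}$ in increasing order of $c-a$. For each, we build a table from which any $A(a,c;e)$ can be obtained with $O(\log N)$ operations.

For each $b\in B(a,c)$, locate the centre of $(a,b,c)$ and evaluate (1) using the tables already built. Next, sort $B(a,c)$ by the position of the centre along $\beta(a,c)$, breaking ties arbitrarily. This does not require us to construct $\beta(a,c)$. Indeed, let $x'y'z'$ be the centre of $(a,b',c)$. By Lemma 2.4, the centre of $(a,b,c)$ comes no later than $x'y'z'$ if and only if $\{a,b,c\}$ respects $x'z'$, and this can be tested in constant time.

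The table is the sorted list, together with the maximum of $C(a,b,c)$ over each initial segment. By Lemma 2.4, the indices $b$ appearing in (2) form an initial segment of the list. Binary search finds this segment, and so finds $A(a,c;e)$.

Each of the $O(k^2)$ pairs takes $O(k\log^2N)$ operations. Every full packing respects $e_\infty$, so the required maximum is $A(0,k+1;e_\infty)$. An optimal packing is recovered by recording where each maximum is attained.

Finally, store with each maximum the number of packings that attain it. By Lemma 2.6, these numbers multiply in (1), and in (2) they add over the terms attaining the maximum. This changes the number of operations by only a constant factor. ∎

## 3 Proof of Theorem 1.3

We now express the addition of leaves to a plane tree as a packing problem. The drawing need not be good for this step.

Let $F$ be a plane tree in a drawing $D$. An edge is *free for $F$* if it has exactly one end in $F$ and crosses no edge of $F$. We call its other end its *tip*. For a set $M$ of free edges, $F\cup M$ is a plane tree exactly when no two edges of $M$ cross or have the same tip.

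**Lemma 3.1.** *Let $F$ be a plane tree in a drawing $D$, and let $E$ be a set of $k\ge1$ edges that are free for $F$. Let $q$ be the number of pairs $(e,p)$ in which $e\in E$ and $p$ is a crossing of $e$ with another edge of $E$. In time linear in the size of $D$, one can construct a labelling $f_1,\dots,f_k$ of $E$ and a grounded family of size $O(k+q)$ with the following property.*

*For $I\subseteq\{1,\dots,k\}$, the subgraph $F\cup\{f_i:i\in I\}$ is a plane tree if and only if $I\cup\{0,k+1\}$ is a packing.*

**Proof.** Delete everything from $D$ except $F$, the edges of $E$, and their tips. Because $F$ is a plane tree, a sufficiently thin regular neighbourhood of it is a closed disc $\Delta$. Choose $\Delta$ so that it contains no tip and no crossing, and so that each edge of $E$ meets its boundary $\gamma$ exactly once.

Label these intersection points $v_1,\dots,v_k$ in order around $\gamma$, and let $f_i$ be the edge through $v_i$. Choose two more points on $\gamma$ so that the cyclic order is $v_0,v_1,\dots,v_{k+1}$. For $1\le i\le k$, let $P_i$ be the part of $f_i$ from $v_i$ to its tip. Let $P_0$ and $P_{k+1}$ be the single points $v_0$ and $v_{k+1}$.

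The union of $\gamma$ and the $P_i$ is a plane graph whose vertices are the $v_i$, the tips, and the crossings. We take the interior of $\Delta$ as its outer face. This graph is connected, since every $P_i$ reaches $\gamma$. It has no loops, since the $f_i$ are simple arcs.

In every other face, insert a new vertex and join it to each corner of that face. In the resulting plane graph $H$, every inner face is bounded by a 3-cycle. Thus $H$ and $P_0,\dots,P_{k+1}$ form a grounded family, and its size is $O(k+q)$.

The order of the $v_i$ is obtained by walking once around $F$ in the planarization of $D$, and the rotations at tips and crossings are inherited from $D$. The construction therefore takes linear time.

For distinct $i,j\in\{1,\dots,k\}$, the paths $P_i$ and $P_j$ meet exactly when $f_i$ and $f_j$ cross or have the same tip. A common end in $F$ causes no intersection, because it lies in the interior of $\Delta$. The paths $P_0$ and $P_{k+1}$ meet no others. This proves the stated property. ∎

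**Proof of Theorem 1.3.** We may assume that $r$ is in the colour class $R$ of size $m$. Let $F$ be the star of $r$. It is plane because the drawing is good, and it contains every vertex outside $R$. Let $E$ be the set of all edges that are free for $F$. This set is found in one pass through the planarization, and $k=|E|\le(m-1)n$.

In a tree that contains $F$, no vertex of $R\setminus\{r\}$ has two neighbours, since this would make a 4-cycle through $r$. Hence the shooting stars rooted at $r$ are precisely the plane trees $F\cup M$ with $M\subseteq E$ and $|M|=m-1$. No plane tree $F\cup M$ has $|M|>m-1$, and Theorem 1.2 says that $m-1$ is attained. In particular, $k\ge1$.

Apply Lemma 3.1, and then apply Theorem 2.2 with all weights equal to $1$. The maximum full packing it returns corresponds to a shooting star rooted at $r$.

As the drawing is good, each edge of $E$ has at most $k-1$ crossings with the others. Thus $q\le k(k-1)$ and $N=O(k^2)$. We do not need the counts here, so all the numbers involved have $O(\log(mn))$ bits. The total time is
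$$O\big(m^2n^2+kN\log N+k^3\log^2N\big)=O\big(m^3n^3\log^2(mn)\big),$$
as required. ∎

## 4 Lightest shooting stars in arbitrary drawings

Theorem 1.2 fails for drawings that are not good. There is a drawing of $K_{2,3}$, with no crossings between adjacent edges, that has no plane spanning tree [1, Figure 1]. Our algorithm used Theorem 1.2 only to know the size of a maximum packing, so it still decides whether a shooting star exists.

**Theorem 4.1.** *Let $D$ be any drawing of $K_{m,n}$, with $m,n\ge2$, given by a description of size $s$. Let $r$ be a vertex and let $\lambda$ assign a real weight to each edge. With $O(mns\log s+m^3n^3\log^2s)$ operations, one can count the shooting stars rooted at $r$ and, if there are any, find one of minimum weight.*

**Proof.** If the star $F$ of $r$ is not plane, or if no edge is free for $F$, then there is no shooting star rooted at $r$. Otherwise, proceed as in the proof of Theorem 1.3, with $r$ in the class of size $m$. The grounded family has size $O(s)$. The shooting stars rooted at $r$ correspond bijectively to the full packings with $m+1$ elements, and no full packing is larger. Theorem 2.2 with unit weights decides whether such packings exist and counts them.

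For the minimum weight, let $L=1+2\sum_e|\lambda(e)|$. Set $w_i=L-\lambda(f_i)$ for $1\le i\le k$, and $w_0=w_{k+1}=0$. By the choice of $L$, a full packing of maximum weight has the maximum number of elements. Subject to this, it minimizes $\sum\lambda(f_i)$. The edges of $F$ contribute the same amount to every shooting star, so a second application of Theorem 2.2 finds a lightest one. ∎

A tree of diameter at most four has a vertex $r$ within distance two of every vertex. If the tree spans $K_{m,n}$, then each vertex of the class not containing $r$ is at odd distance from $r$, and so is adjacent to $r$. Thus the plane spanning trees of diameter at most four are exactly the shooting stars. Trying every root gives the following.

**Corollary 4.2.** *For an arbitrary drawing of $K_{m,n}$ with rational edge weights, one can decide in polynomial time whether there is a plane spanning tree of diameter at most four and, if so, find a lightest one.* ∎

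Lastly, let $r$ be a vertex of a complete multipartite graph with at least two classes. The edges between the class of $r$ and the remaining vertices form a spanning complete bipartite subgraph that contains the star of $r$. Either this subgraph is itself a star, or Theorem 1.3 applies to it.

**Corollary 4.3.** *Given a good drawing of a connected complete multipartite graph and a vertex $r$, a plane spanning tree containing every edge at $r$ can be found in polynomial time.* ∎
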